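# On history independence of quantifier-free dynamic programs: the case of binary auxiliary relations

Claude

*Autonomous unpublished manuscript*

**Abstract**

A dynamic program updates auxiliary relations while facts are inserted into and deleted from a database. It is history independent if these relations depend only on the current database. Schwentick, Vortmeier and Zeume proved that this property is decidable for quantifier-free programs whose input relations or auxiliary relations are unary. They left the problem open from binary input and binary auxiliary relations onwards. We show that it is decidable for binary auxiliary relations and input relations of any arity. The proof shows that deletions make a certain gluing operation on databases invertible. A counting argument then gives a finite description of the substructures of reachable states. Emptiness and equivalence of such history independent programs are decidable as a consequence. Deletions are essential: without them, the problem is $\Pi^0_1$-complete.

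## 1 Introduction

**Static analysis of dynamic programs.** In the framework of Patnaik and Immerman [1], a query is maintained by logical formulae that update auxiliary relations after each change of the database. First-order updates suffice for reachability in directed graphs [2]. Quantifier-free updates, which define the class DynProp, can still maintain linked lists and regular languages [3,4]. This power makes programs hard to analyse. For instance, it is undecidable whether a quantifier-free program with binary auxiliary relations ever produces an answer [5].

**Programs that forget their past.** The auxiliary relations may depend on the order in which the database was built. A program for which they do not is called memoryless [1], deterministic [6] or history independent [7]. For such a program, concurrent changes to different facts can be applied in any order, and undoing a change restores the previous state.

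Schwentick, Vortmeier and Zeume [5] studied whether this property can be tested. They showed that it is undecidable for first-order updates and binary input relations, and decidable in two cases:

- the input relations are at most unary;
- the updates are quantifier-free and the auxiliary relations are at most unary.

They left open the case of quantifier-free programs with binary input and binary auxiliary relations, as well as all higher arities. We know of no later progress on this question.

**Our contribution.** We prove that history independence is decidable for quantifier-free programs with auxiliary relations of arity at most 2, with no restriction on the input relations (Theorem 2). This settles the first open case of [5], together with all cases obtained from it by raising the input arity. We do not settle the case of auxiliary arity 3 or more.

The algorithm rests on a structure theorem (Theorem 1). For a history independent program of this kind, whether a finite structure occurs in some reachable state depends only on its substructures of a bounded size. Such a program therefore has a universal inductive invariant that proves its history independence, and we can search for this invariant.

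The structure theorem has two ingredients. First, attaching enough copies of any database to a set of elements has no effect visible from that set. This gives finite abelian groups, whose orders count the substructures of reachable states exactly. Second, we show that these counts leave no room for constraints involving unboundedly many elements.

The first ingredient needs deletions, and so does the result. For insertions alone, the problem is undecidable with binary auxiliary relations (Theorem 3).

**Structure of the paper.** Section 2 defines dynamic programs and collects their basic properties. Section 3 proves the structure theorem and gives the decision procedure. Section 4 treats programs without deletions. Section 5 discusses related work, and Section 6 lists open problems.

## 2 Quantifier-free dynamic programs

### 2.1 Syntax and semantics

**Syntax.** A *program* $P$ has finitely many *input* relation symbols and finitely many *auxiliary* relation symbols. Arity 0 is allowed. For each auxiliary symbol $A$, the program provides:

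- a first-order *initialisation formula* $\iota_A(\bar x)$ that uses only equality;
- for each input symbol $R$, two quantifier-free *update formulae* $\varphi^A_{+R}(\bar y;\bar x)$ and $\varphi^A_{-R}(\bar y;\bar x)$, which may use equality and all the symbols of $P$.

We call $P$ *binary* if its auxiliary symbols have arity at most 2. We write $k$ for the largest arity of an input symbol.

**Semantics.** A *fact* over a set $D$ is an expression $R(\bar a)$, where $R$ is an input symbol and $\bar a$ is a tuple over $D$. A *database* is a finite set of facts. A *state* over $D$ consists of a database over $D$ and an interpretation of the auxiliary symbols on $D$.

A *modification* is an insertion $+t$ or a deletion $-t$ of a fact $t$. Applying $\pm R(\bar a)$ to a state $\mathcal S$ changes the database accordingly and replaces each auxiliary relation $A$ by
$$\{\bar b : \mathcal S\models \varphi^A_{\pm R}(\bar a;\bar b)\}.$$
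Modifications that leave the database unchanged are allowed. The *initial state* over $D$ has the empty database and the relations defined by the $\iota_A$. A state is *reachable* if it results from the initial state by finitely many modifications.

The program is *history independent over $D$* if any two reachable states over $D$ with the same database are equal. It is *history independent* if this holds for every finite non-empty $D$.

### 2.2 Examples

Let $E$ be a binary input symbol, and let $A(x,y)$ say that the number of walks of length 2 from $x$ to $y$ is odd. Whenever the truth value of $E(a,b)$ changes, the new value of $A(x,y)$ is the exclusive or of
$$A(x,y),\qquad x=a\wedge E(b,y),\qquad y=b\wedge E(x,a),\qquad x=y=a=b .$$
This gives a history independent binary program.

By contrast, the usual program for testing whether a set is empty keeps its members in a linked list, in order of insertion [8]. It is binary and always answers correctly, but it is not history independent.

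### 2.3 Decision problems

*History independence problem:*
**instance**: a program $P$;
**question**: is $P$ history independent?

*Order independence problem:*
**instance**: a program $P$;
**question**: over every finite domain, do any two sequences of insertions that produce the same database also produce the same state?

### 2.4 Locality

The following form of the substructure lemma of [4,8] is immediate, since update formulae have no quantifiers.

**Lemma 1** *Modifications commute with isomorphisms. If all elements of a modification $\delta$ lie in $X$, then applying $\delta$ commutes with restricting a state to $X$.*

A state $\mathcal S$ is *coherent* if the following hold for all facts $t,t'$:

**(C1)** inserting $t$ and $t'$ in either order gives the same state;

**(C2)** if $t$ is absent, then inserting and then deleting $t$ gives $\mathcal S$;

**(C3)** inserting a present fact or deleting an absent fact gives $\mathcal S$.

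The next criterion is from [5].

**Lemma 2** *A program is history independent over $D$ iff all its reachable states over $D$ are coherent.*

*Proof.* Necessity is clear. Conversely, by (C1), inserting the facts of a database $I$ once each gives a state $\mathcal S[I]$ that does not depend on the order. It suffices to show that each modification $\delta$ maps $\mathcal S[I]$ to $\mathcal S[\delta I]$. This holds by definition when $\delta$ inserts an absent fact, and by (C3) when $\delta I=I$. When $\delta$ deletes $t\in I$, apply (C2) to $\mathcal S[I\setminus\{t\}]$. □

By quantifier elimination for equality, we can compute $d\ge1$ such that each $\iota_A$ is equivalent to a fixed quantifier-free formula on all domains with at least $d$ elements. For finite $D\subseteq\mathbb N$ with $|D|\ge d$, Lemma 1 then shows that the run of a modification sequence over $D$ is the restriction of its run over $\mathbb N$. A failure of history independence involves only finitely many elements. Hence $P$ is history independent over $\mathbb N$ iff it is so over all finite domains of size at least $d$.

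## 3 Decidability results

In Sections 3.1 and 3.2, we fix a binary program that is history independent over $\mathbb N$. Let $\mathcal S[I]$ be its reachable state with database $I$. Every permutation $\pi$ of $\mathbb N$ fixes the initial state, so $\mathcal S[\pi I]=\pi\mathcal S[I]$. We refer to this as *symmetry*.

### 3.1 Views and gadgets

We reserve two elements $\star,\star'\in\mathbb N$, called *probes*. From now on, databases avoid the probes, and $B,X,Y,Z$ denote finite sets of non-probes. We write $Bx$ for $B\cup\{x\}$ and $Bxy$ for $B\cup\{x,y\}$, where $x,y$ are distinct and outside $B$.

An *$X$-structure* is a state over $X\cup\{\star,\star'\}$ whose database is over $X$. Its restriction $F|_Y$ to $Y\subseteq X$ keeps the probes. The *view* $v_X(I)$ is the restriction of $\mathcal S[I]$ to $X\cup\{\star,\star'\}$. We put
$$V_X=\{v_X(I): I\text{ is a database}\}.$$
This set is finite. For a modification $\delta$ over $X$, Lemma 1 gives $\delta\, v_X(I)=v_X(\delta I)$.

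An element is *idle* in $I$ if it occurs in no fact of $I$. The probes record the behaviour of all idle elements.

**Lemma 3** *Suppose that $Z$ is disjoint from $X$ and consists of elements idle in both $I$ and $I'$. If $v_X(I)=v_X(I')$, then $v_{X\cup Z}(I)=v_{X\cup Z}(I')$.*

*Proof.* Facts that mention an element of $Z$ are absent from both databases. An auxiliary atom mentions at most two elements, so some permutation of $Z\cup\{\star,\star'\}$ moves it into $X\cup\{\star,\star'\}$. This permutation fixes $I$ and $I'$. By symmetry, it preserves the truth value of the atom in both states. □

An *$X$-gadget* is a database $O$ in which every fact mentions an element outside $X$. The elements of $O$ outside $X$ are *private*. To form $I\oplus O$, we rename the private elements injectively to fresh ones and take the union with $I$.

By symmetry, $v_X(I\oplus O)$ does not depend on the renaming. Moreover, it depends on $I$ only through $v_X(I)$. Indeed, if $Z$ is the set of fresh elements, then $v_X(I)$ determines $v_{X\cup Z}(I)$ by Lemma 3, and the remaining insertions take place inside $X\cup Z$. We thus obtain a map
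$$[O]_X:V_X\to V_X,\qquad v_X(I)\mapsto v_X(I\oplus O).$$
We have $[O]_X\circ[O']_X=[O\oplus O']_X$. These maps commute with each other and with modifications over $X$.

**Lemma 4** *Each map $[O]_X$ is a permutation of $V_X$.*

*Proof.* Fix $I$. Let $O_1,O_2,\dots$ be copies of $O$ whose sets $Z_1,Z_2,\dots$ of private elements are pairwise disjoint and idle in $I$. For $j\geq 2$, put
$$I_j=I\cup O_1\cup\dots\cup O_j,\qquad w_j=v_{X\cup Z_1\cup Z_2}(I_j).$$
We claim that a single function $f$ satisfies $f(w_j)=w_{j-1}$ for all $j\ge3$.

First, $w_j$ determines the view of $I_j$ on $X\cup Z_1\cup Z_2\cup Z_3$, in a way that does not depend on $j$. The database of this view is the same for all $j\ge3$. An auxiliary atom meets at most two of $Z_1,Z_2,Z_3$. Permuting the first three copies fixes $I_j$, and a suitable such permutation moves the atom into the domain of $w_j$.

Now delete the facts of $O_3$ from this larger view, and restrict to $X\cup Z_1\cup Z_2$. The result is the view of $I_j\setminus O_3$. Exchanging copies $3$ and $j$ turns that database into $I_{j-1}$ and fixes $X\cup Z_1\cup Z_2$ pointwise. So the result is $w_{j-1}$, which proves the claim.

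There are finitely many views, so $w_i=w_{i+e}$ for some $i\ge2$ and $e\ge1$. Applying $f$ exactly $i-2$ times gives $w_2=w_{2+e}$. Delete $O_1\cup O_2$ on both sides and restrict to $X$. We obtain
$$v_X(I)=v_X(I\cup O_3\cup\dots\cup O_{e+2})=[O]_X^e\,v_X(I).$$
Every element of $V_X$ therefore lies on a cycle of $[O]_X$. □

The maps $[O]_X$ consequently form a finite abelian group $G_X$. By symmetry, its order depends only on $h=|X|$, and we denote it by $a_h$. For a database $J$ over $X$, let $V_X(J)$ be the set of views in $V_X$ with database $J$.

**Proposition 1**

**(I)** *The group $G_X$ acts freely and transitively on each $V_X(J)$. In particular, $|V_X(J)|=a_{|X|}$.*

**(II)** *For $X\subseteq Y$, the map $[O]_X\mapsto[O]_Y$ is an injective homomorphism $G_X\to G_Y$. Here the private elements of $O$ are taken outside $Y$.*

**(III)** *For $X\subseteq Y$, all fibres of the restriction map $V_Y\to V_X$ have the same size.*

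**(IV)** *If $\alpha\in V_{Bx}$ and $\beta\in V_{By}$ agree on $B$, then some $\gamma\in V_{Bxy}$ restricts to both.*

**(V)** *The number $a_{h+2}a_h/a_{h+1}^2$ is an integer for every $h$.*

*Proof.* (I) A database whose facts over $X$ form $J$ is the union of $J$ and an $X$-gadget. So $V_X(J)$ is the orbit of $v_X(J)$. Since $G_X$ is abelian, an element fixing one view fixes its whole orbit. Deleting $J$ and inserting $J'$ is a bijection $V_X(J)\to V_X(J')$ that commutes with $G_X$. Such an element therefore fixes all orbits pointwise, and is the identity.

(II) By (I), $[O]_X=[O']_X$ iff $v_X(O)=v_X(O')$, and likewise for $Y$. By Lemma 3, $v_X(O)=v_X(O')$ iff $v_Y(O)=v_Y(O')$. So the map is well defined and injective. It clearly preserves composition.

(III) By (I), any $v\in V_X$ can be turned into any $v'\in V_X$ by deleting its database, attaching an $X$-gadget and inserting the database of $v'$. Each step can also be performed on $V_Y$, where it can be undone and commutes with restriction. So the fibre of $v$ injects into the fibre of $v'$.

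(IV) Let $J$ be the common database on $B$. Write $\alpha=v_{Bx}(J\cup O_1)$ and $\beta=v_{By}(J\cup O_2)$, where $O_1,O_2$ are $B$-gadgets. After renaming, we may assume that they share no private element, that $O_1$ avoids $y$, and that $O_2$ avoids $x$. Since $\alpha|_B=\beta|_B$, part (I) gives $[O_1]_B=[O_2]_B$.

Choose a $B$-gadget $O_3$ with fresh private elements that represents the inverse of this group element, and put
$$\gamma=v_{Bxy}(J\cup O_1\cup O_2\cup O_3).$$
The gadget $O_2\cup O_3$ represents the identity in $G_B$, hence in $G_{Bx}$ by (II). Thus $\gamma|_{Bx}=\alpha$. Similarly, $\gamma|_{By}=\beta$.

(V) Let $|B|=h$, and regard $G_B$, $G_{Bx}$ and $G_{By}$ as subgroups of $G_{Bxy}$. We show that $G_{Bx}\cap G_{By}=G_B$. Suppose that $v_{Bxy}(O)=v_{Bxy}(O')$, where $O$ is a $Bx$-gadget avoiding $y$ and $O'$ is a $By$-gadget avoiding $x$.

Let $O''$ be the $B$-gadget obtained from $O$ by renaming $x$ to a fresh element. Then $v_B(O'')=v_B(O)=v_B(O')$. As $x$ is idle in $O''$ and $O'$, Lemma 3 gives
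$$v_{Bx}(O'')=v_{Bx}(O')=v_{Bx}(O).$$
As $y$ is idle in $O''$ and $O$, it follows that $v_{Bxy}(O'')=v_{Bxy}(O)$. So $[O]_{Bxy}\in G_B$.

The subgroup generated by $G_{Bx}$ and $G_{By}$ thus has order $a_{h+1}^2/a_h$, and this number divides $a_{h+2}$. □

### 3.2 Views are determined locally

Call a fact *wide* if it mentions at least three distinct elements. We first show that wide facts are unconstrained in views. We use the chain rule and subadditivity for the binary entropy $\mathrm{Ent}$, and the fact that conditioning does not increase it [9, Chapter 2].

**Lemma 5** *Let $v\in V_X$, and let $t$ be a wide fact over $X$. Changing the truth value of $t$ in $v$, while leaving every other atom unchanged, gives an element of $V_X$.*

*Proof.* Let $\eta$ be the proportion of views in $V_X$ for which this change gives a view. For a uniformly random view, $\eta$ is the entropy of the truth value of $t$ given all the other atoms. We must show that $\eta=1$.

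Let $T$ be the set of elements of $t$, and $s=|T|\ge3$. Form $X_m$ from $X$ by replacing each element of $T$ with $m$ copies. Each function $c:T\to\{1,\dots,m\}$ selects a copy $X_c\subseteq X_m$ of $X$ and a copy $t_c$ of $t$. The fact $t_c$ is over $X_{c'}$ only if $c=c'$.

Choose $u\in V_{X_m}$ uniformly. Let $\xi_c$ be the truth value of $t_c$ in $u$, and let $\Theta$ be the list of truth values of all atoms other than the $t_c$. By Proposition 1(I), the input atoms of $u$ are independent fair bits. There are at most $Cm^2$ auxiliary atoms, with $C$ independent of $m$. Hence
$$m^s-Cm^2\ \le\ \mathrm{Ent}\big((\xi_c)_c\mid\Theta\big)\ \le\ \sum_c\mathrm{Ent}(\xi_c\mid\Theta).$$

By Proposition 1(III), the restriction $u|_{X_c}$ is uniform on $V_{X_c}$. Its atoms other than $t_c$ all appear in $\Theta$, so each summand is at most $\eta$. Thus $\eta\ge1-Cm^{2-s}$ for all $m$, and $\eta=1$. □

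Let $W_X$ be the set of views in $V_X$ that contain no wide fact, and put $b_{|X|}=|W_X|$. By Lemma 5, an $X$-structure belongs to $V_X$ iff erasing its wide facts gives an element of $W_X$. A structure without wide facts is determined by its restrictions to sets of at most two elements.

Call $\alpha\in W_{Bx}$ and $\beta\in W_{By}$ a *compatible pair over $B$* if they agree on $B$. An *amalgam* of the pair is an element of $W_{Bxy}$ that restricts to both. Let $N(\alpha,\beta)$ be the number of amalgams. Proposition 1 yields three properties.

**(W1)** For $X\subseteq Y$, the restriction of a uniform element of $W_Y$ is uniform on $W_X$.

This follows from (III), since erasing wide facts has fibres of equal size and commutes with restriction.

**(W2)** Every compatible pair has an amalgam.

This follows from (IV) by erasing wide facts.

**(W3)** The number $n_h=b_{h+2}b_h/b_{h+1}^2$ is an integer.

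Indeed, the number of non-wide facts over $h$ elements has the form $g_h=c_0+c_1h+c_2\binom h2$ with $c_i\in\mathbb N$. By (I), $b_h=2^{g_h}a_h$. So $n_h=2^{c_2}a_{h+2}a_h/a_{h+1}^2$, and (V) applies.

By (W1), there are $b_{h+1}^2/b_h$ compatible pairs over a set of size $h$. Their amalgams partition $W_{Bxy}$. Thus $n_h$ is the average of $N(\alpha,\beta)$ over these pairs.

Let $\nu$ be the minimum of $N(\alpha,\beta)$ over all compatible pairs, over sets of all sizes. Then $1\le\nu\le n_h$ for every $h$.

**Lemma 6** *There is an $r$ such that $n_r=\nu$.*

*Proof.* Choose a compatible pair $\alpha,\beta$ over some $B$ with $N(\alpha,\beta)=\nu$, and put $s=|B|$. Take new elements $x_1,\dots,x_M,y_1,\dots,y_M$, and choose $\gamma$ uniformly in $W_Y$, where $Y$ consists of $B$ and these elements.

Say that $x_i$ *succeeds* if $\gamma|_{Bx_i}$ is $\alpha$ with $x$ renamed to $x_i$. Define success of $y_j$ likewise using $\beta$. For $m\le M$, let $p_m$ be the probability that $m$ specified elements $x_i$ and $m$ specified elements $y_j$ all succeed. By symmetry and (W1), this number depends neither on the chosen elements nor on $M$. Note that $p_1=\nu/b_{s+2}>0$.

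*Lower bound.* Let $\xi$ and $\zeta$ be the proportions of successful $x_i$ and $y_j$. Then $\mathbb E[\xi\zeta]=p_1$. Also, $\mathbb E[(\xi\zeta)^m]$ is the probability that $m$ elements of each kind, drawn uniformly with replacement, all succeed. The probability that some element is drawn twice is at most $m^2/M$. Jensen's inequality gives
$$p_1^m\le\mathbb E[(\xi\zeta)^m]\le p_m+m^2/M .$$
Letting $M$ tend to infinity, we obtain $p_m\ge p_1^m$.

*Upper bound.* Take $M=m$. If all elements succeed, then $\gamma|_B$ is fixed. Moreover, $\gamma$ is determined by:

- its restrictions to $B\cup\{x_1,\dots,x_m\}$ and to $B\cup\{y_1,\dots,y_m\}$, with at most $b_{s+m}/b_s$ choices for each;
- its restrictions to the $m^2$ sets $Bx_iy_j$, with at most $\nu$ choices for each.

The definition of $n_h$ gives the telescoping product $\prod_{i,j=0}^{m-1}n_{s+i+j}=b_{s+2m}b_s/b_{s+m}^2$. Therefore
$$p_m\ \le\ \frac{b_{s+m}^2\,\nu^{m^2}}{b_s^2\,b_{s+2m}}\ \le\ \prod_{i,j=0}^{m-1}\frac{\nu}{n_{s+i+j}} .$$

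If no $n_h$ equals $\nu$, then (W3) gives $n_h\ge\nu+1$ for all $h$. The two bounds then imply $p_1\le(\nu/(\nu+1))^m$ for all $m$, which contradicts $p_1>0$. □

**Theorem 1** *For every binary program that is history independent over $\mathbb N$, there is an $\ell$ with the following property. An $X$-structure $F$ belongs to $V_X$ iff $F|_Y\in V_Y$ for all $Y\subseteq X$ with $|Y|\le\ell$.*

*Proof.* Take $r$ from Lemma 6 and put $\ell=r+2$. Over a set of size $r$, the average number of amalgams equals the minimum $\nu$. So every compatible pair over such a set has exactly $\nu$ amalgams.

Restrictions of views are views, which proves one direction. For the converse, Lemma 5 allows us to assume that $F$ has no wide facts. We use induction on $|X|$. The case $|X|\le\ell$ is trivial.

Otherwise, write $X=Bxy$ and choose $B'\subseteq B$ of size $r$. By induction, $\alpha=F|_{Bx}$ and $\beta=F|_{By}$ form a compatible pair. Restriction to $B'xy$ maps its amalgams to amalgams of the pair $\alpha|_{B'x},\beta|_{B'y}$.

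This map is injective, because an amalgam of $\alpha,\beta$ is determined by its restriction to $\{x,y\}$. Its domain has at least $\nu$ elements and its codomain has exactly $\nu$. Hence it is surjective.

By hypothesis, $F|_{B'xy}$ lies in the codomain. So some $\gamma\in W_X$ agrees with $F$ on $Bx$, on $By$ and on $\{x,y\}$. It follows that $F=\gamma$. □

### 3.3 The decision procedure

**Theorem 2** *Given a binary program $P$ and a universal first-order sentence $\psi$ over its symbols, one can decide whether $P$ is history independent and all its reachable states over finite domains satisfy $\psi$. In particular, the history independence problem is decidable for binary programs.*

*Proof.* Over a fixed finite domain, the set of reachable states is finite and computable. So we can check the domains of size less than $d$ directly, and we can search the larger ones for a counterexample. It remains to give finite certificates that no larger domain contains one.

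Consider a number $\ell$ and a finite set $\mathcal T$ of $Y$-structures with $|Y|\le\ell$. Let $K$ be the class of $X$-structures all of whose restrictions to at most $\ell$ elements are isomorphic to members of $\mathcal T$, by isomorphisms fixing the probes. This class is closed under restriction. Call $(\ell,\mathcal T)$ a *certificate* if:

**(a)** $K$ contains the restriction of the initial state over $\mathbb N$ to every set $X\cup\{\star,\star'\}$;

**(b)** applying a modification over $X$ to an $X$-structure in $K$ gives a member of $K$;

**(c)** every $X$-structure in $K$ satisfies (C1)–(C3) for facts over $X$;

**(d)** every $X$-structure in $K$ satisfies $\psi$, with variables ranging over $X$.

Each condition is decidable. Indeed, by Lemma 1 and closure under restriction, a violation has a witness of bounded size. The bound on $|X|$ is $\ell$ for (a), $\ell+k$ for (b), $2k+2$ for (c), and the number of variables of $\psi$ for (d).

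Suppose that a certificate exists, and let $D$ be a finite set of at least $d$ non-probes. By (a), (b) and Lemma 1, each reachable state over $D$ is obtained from a member of $K$ by removing the probes. By (c) and (d), it is coherent and satisfies $\psi$. Lemma 2 gives history independence over $D$.

Conversely, suppose that no domain of size at least $d$ contains a counterexample. Then $P$ is history independent over $\mathbb N$. Take $\ell$ from Theorem 1, and let $\mathcal T$ list the views on at most $\ell$ elements up to isomorphism. Then $K$ is exactly the class of all views, so (a)–(c) hold. A view with its probes removed is a substructure of a reachable state over a large finite domain. Since $\psi$ is universal, (d) holds too.

Searching for a counterexample and for a certificate in parallel therefore terminates with the right answer. □

A program answers a query through a designated auxiliary symbol $Q$.

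**Corollary 1** *Emptiness, containment and equivalence of the queries maintained by history independent binary programs are decidable.*

*Proof.* For emptiness, take $\psi=\forall\bar x\,\neg Q(\bar x)$. For containment, run the two programs side by side with disjoint auxiliary symbols. The combined program is binary and history independent, and we take $\psi=\forall\bar x\,(Q_1(\bar x)\to Q_2(\bar x))$. Equivalence is containment in both directions. □

## 4 Undecidability results

We now show that Theorem 2 fails without deletions. We represent counter values by domain elements and check only that consecutive pairs of elements are used consistently. Demri, Lazić and Nowak [10, Theorem 3] use this device to simulate counters with equality tests in temporal logic.

A *2-counter machine* has finitely many control states, including $q_0$ and $q_f$. A transition $(q,o,q')$ increments counter $i\in\{1,2\}$, decrements it if it is positive, or tests that it is zero. The machine *halts* if it can reach $q_f$ from $(q_0,0,0)$. Halting is $\Sigma^0_1$-complete [11].

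**Theorem 3** *The order independence problem is $\Pi^0_1$-complete for binary programs, even with input arity at most 5.*

*Proof.* Counterexamples are finite, which gives membership in $\Pi^0_1$. For hardness, fix a machine $M$.

*Encoding runs.* Each input fact *asserts* some unary and binary atoms.

- $\mathit{Init}(u,z)$ asserts $\mathit{Start}(u)$, $\mathit{State}_{q_0}(u)$, $\mathit{Val}_1(u,z)$, $\mathit{Val}_2(u,z)$ and $\mathit{Zero}(z)$.
- $\mathit{Fin}(u)$ asserts $\mathit{End}(u)$ and $\mathit{State}_{q_f}(u)$.
- $\mathit{Test}(u)$ asserts nothing.
- For a transition $\theta=(q,o,q')$ on counter $i$, the fact $\mathit{Step}_\theta(u,u',a,a',b)$ asserts $\mathit{Edge}(u,u')$, $\mathit{State}_q(u)$, $\mathit{State}_{q'}(u')$, $\mathit{Val}_i(u,a)$, $\mathit{Val}_{3-i}(u,b)$ and $\mathit{Val}_{3-i}(u',b)$. It also asserts:
  - $\mathit{Val}_i(u',a')$ and $\mathit{Succ}(a,a')$ for an increment;
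  - $\mathit{Val}_i(u',a')$ and $\mathit{Succ}(a',a)$ for a decrement;
  - $\mathit{Val}_i(u',a)$ and $\mathit{Zero}(a)$ for a zero test.

A *clash* is a pair of asserted atoms of one of the following forms, where $q\ne q'$ and $a\ne a'$:
$$\begin{array}{ll}
\mathit{State}_q(u),\ \mathit{State}_{q'}(u); &\quad \mathit{Val}_i(u,a),\ \mathit{Val}_i(u,a');\\
\mathit{Succ}(a,b),\ \mathit{Succ}(a',b); &\quad \mathit{Succ}(a,b),\ \mathit{Zero}(b).
\end{array}$$
A database is *good* if it has no clash and asserts an $\mathit{Edge}$-path from a $\mathit{Start}$ element to an $\mathit{End}$ element.

A halting run gives a good database: use one element for each position of the run and one for each counter value that occurs.

Conversely, consider a good database with path $u_0,\dots,u_n$. Say that $a$ *represents* $m$ if a $\mathit{Succ}$-path of length $m$ leads from a $\mathit{Zero}$ element to $a$. We show by induction on $j$ that some configuration $(q,m_1,m_2)$ is reachable such that $\mathit{State}_q(u_j)$ is asserted and, for each $i$, some $\mathit{Val}_i(u_j,a_i)$ is asserted with $a_i$ representing $m_i$.

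For $j=0$, this follows from the $\mathit{Init}$ fact. For the step, let $\mathit{Step}_\theta(u_j,u_{j+1},a,a',b)$ assert the next edge, with $\theta$ acting on counter $i$. As there is no clash, $\theta$ starts in $q$, and we have $a=a_i$ and $b=a_{3-i}$.

- For an increment, $a'$ represents $m_i+1$.
- For a decrement, $a$ has a predecessor, so it is not a $\mathit{Zero}$ element and $m_i>0$. Its unique predecessor $a'$ represents $m_i-1$.
- For a zero test, $a$ has no predecessor, so $m_i=0$.

In each case $\theta$ can be fired, and the claim holds at $u_{j+1}$. At $u_n$, the control state must be $q_f$. Thus a good database exists iff $M$ halts.

*Recognising good databases.* The program stores the asserted relations $\mathit{State}_q$, $\mathit{Val}_i$, $\mathit{Succ}$ and $\mathit{Zero}$. It also stores the domain $\mathit{HasVal}_i$ of $\mathit{Val}_i$ and the range $\mathit{HasPred}$ of $\mathit{Succ}$. An insertion asserts finitely many atoms on its own arguments, so these relations have quantifier-free updates.

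A flag $\mathit{Clash}$ records whether a clash exists. Clashes between two atoms of the inserted fact are detected by comparing its arguments. Clashes with earlier atoms are detected by the following tests on the old state.

| Asserted atom | Test |
|---|---|
| $\mathit{State}_q(u)$ | $\bigvee_{q'\ne q}\mathit{State}_{q'}(u)$ |
| $\mathit{Val}_i(u,a)$ | $\mathit{HasVal}_i(u)\wedge\neg\mathit{Val}_i(u,a)$ |
| $\mathit{Succ}(a,b)$ | $\mathit{Zero}(b)\vee(\mathit{HasPred}(b)\wedge\neg\mathit{Succ}(a,b))$ |
| $\mathit{Zero}(b)$ | $\mathit{HasPred}(b)$ |

If the asserted atom was already present, any clash between it and an earlier atom has already been recorded.

The program further stores:

- the reflexive transitive closure $\mathit{Path}$ of $\mathit{Edge}$;
- the set $\mathit{From}$ of elements reachable from a $\mathit{Start}$ element;
- the set $\mathit{To}$ of elements that reach an $\mathit{End}$ element;
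- a flag $\mathit{Found}$, which says that $\mathit{From}$ and $\mathit{To}$ intersect.

Initially $\mathit{Path}$ is equality and all other relations are empty. Each fact asserts at most one atom from the first column below. Each of the four relations is updated to the disjunction of its old value and the corresponding entry.

| Atom | $\mathit{Path}(x,y)$ | $\mathit{From}(x)$ | $\mathit{To}(x)$ | $\mathit{Found}$ |
|---|---|---|---|---|
| $\mathit{Edge}(u,u')$ | $\mathit{Path}(x,u)\wedge\mathit{Path}(u',y)$ | $\mathit{From}(u)\wedge\mathit{Path}(u',x)$ | $\mathit{Path}(x,u)\wedge\mathit{To}(u')$ | $\mathit{From}(u)\wedge\mathit{To}(u')$ |
| $\mathit{Start}(u)$ | $\bot$ | $\mathit{Path}(u,x)$ | $\bot$ | $\mathit{To}(u)$ |
| $\mathit{End}(u)$ | $\bot$ | $\bot$ | $\mathit{Path}(x,u)$ | $\mathit{From}(u)$ |

Under insertions, all relations defined so far depend only on the database. The database is good iff $\mathit{Found}\wedge\neg\mathit{Clash}$ holds.

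Finally, add a flag $\mathit{Bad}$. It becomes and stays true when a $\mathit{Test}$ fact is inserted into a state satisfying $\mathit{Found}\wedge\neg\mathit{Clash}$. If $M$ does not halt, this never happens, so the program is order independent. If $M$ halts, take a good database without $\mathit{Test}$ facts. Inserting one $\mathit{Test}$ fact before it or after it gives different values of $\mathit{Bad}$. □

## 5 Related work

**Static analysis.** The closest work is [5], from which we take the problem and Lemma 2. Theorem 2 contains its decidability result for unary auxiliary relations. Its result for unary input relations allows first-order updates and any auxiliary arity, and is incomparable with ours. Corollary 1 contrasts with the undecidability of emptiness for arbitrary binary programs, also proved there. The expressive power of history independent programs with first-order updates is studied in [6,7].

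**Universal invariants.** Searching for a universal inductive invariant is a standard way to verify relational transition systems [12]. Such an invariant need not exist for a correct system, and its existence is undecidable in general [13]. Theorem 1 shows that the method is complete for history independent binary programs, once two constants are added for the probes.

**Gluing and counting.** The operation $\oplus$ is the gluing product of partially labelled structures, used for instance by Freedman, Lovász and Schrijver [14]. Here it induces a group because insertions can be undone. The lower bound in Lemma 6 is the usual convexity argument behind supersaturation [15]. Amalgamation alone would not give Theorem 1, since Henson [16] constructed amalgamation classes of directed graphs that need infinitely many forbidden substructures.

## 6 Conclusion

History independence is decidable for quantifier-free dynamic programs with binary auxiliary relations, whatever the arity of the input. The same question for insertions alone is undecidable. Our proof explains the difference through Lemma 4, which uses deletions to make gadgets invertible.

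We leave the following problems open:

- decidability for auxiliary relations of arity 3 or more, where an amalgam is no longer determined by its restriction to the two new elements;
- the complexity of the binary case, since our procedure relies on two parallel searches and gives no explicit bound on $\ell$;
- emptiness for programs in which only the query relation is history independent, which is also left open in [5].
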